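\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CG}{\mathrm{CG}}

\begin{document}

\title[The Critical Front by Conservation of the Center of Mass]
{The Critical Randomly-Driven Front\\ by Conservation of the Center of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
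\subjclass[2020]{Primary 60K35; Secondary 60F17, 80A22}
\keywords{Supercooled Stefan problem, frictionless growth model,
scaling limit, martingale}

\begin{abstract}
In the frictionless growth model, a front on $\Z$ absorbs independent random
walks and advances by one site per absorbed particle. Dembo and Tsai found its
scaling limit at the critical density, for initial fluctuations of any shape
exponent $\gamma\in(\frac13,1)$. We give a short proof of their theorem. Up to
a small martingale, absorption does not change the center of mass of the
particles, and writing out this fact gives the hitting times of the front
directly. No comparison principle, auxiliary front or PDE estimate is needed.
The proof also replaces the tail assumption of the original theorem by a bound
on first moments. For i.i.d.\ initial conditions, finite variance suffices.
\end{abstract}

\maketitle

\section{Introduction}

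The supercooled Stefan problem asks for a density $u$ and a non-decreasing
boundary $r$ with
\[
 \partial_t u=\tfrac12\partial_\xi^2u \ \text{ for }\xi>r(t),\qquad
 u(t,r(t))=0,\qquad r'(t)=\tfrac12\partial_\xi u(t,r(t)),\qquad r(0)=0 .
\]
From a constant initial density $\rho<1$ the boundary grows like $\sqrt t$,
while for $\rho\ge1$ there is no solution. To describe the borderline case
$\rho=1$, Dembo and Tsai \cite{DT} introduced the following particle system,
the \textbf{frictionless growth model}.

Put $\eta(x)$ particles at each site $x\in\Z_{>0}$, and start the front at
$R(0)=0$. Particle $i$ carries a continuous-time simple symmetric random walk
$Z_i$ of jump rate one, started at its site. The increments of these walks are
independent of each other and of $\eta$. A particle follows its walk as long as
it is \emph{active}, and all particles are active at first. When an active
particle at $R(t^-)+1$ tries to step to the left, the step is suppressed and the
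front advances by
\begin{equation}\label{eq:rule}
 k:=\inf\big\{j\ge1:\ (R(t^-),R(t^-)+j]\text{ contains exactly $j$ active
 particles}\big\}.
\end{equation}
The $k$ particles so covered are \emph{absorbed}. We leave them where they are
for all later times. The front may explode, after which we set $R=\infty$.
Until then,
\begin{equation}\label{eq:flux}
 \text{exactly $R(t)$ particles lie in $[1,R(t)]$, and they are the absorbed
 ones.}
\end{equation}
The time at which the front passes $\xi\ge0$ is
$T(\xi):=\inf\{t:R(t)>\xi\}$.

Taking $k=1$ in place of \eqref{eq:rule} gives one-dimensional multiparticle
diffusion limited aggregation. Its subcritical, supercritical and critical
regimes are treated in \cite{KS}, \cite{Sly} and \cite{ENS}, respectively. For
the frictionless model, the critical scaling limit was obtained in \cite{DT}.
The proof there establishes a comparison principle, estimates the boundary
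layer ahead of a linearly moving front by discrete PDE methods, and constructs
two auxiliary fronts that enclose $R$. Blore, Flynn and Hambly \cite{BFH}
adapted the comparison principle and obtained the same limit for Brownian
particles started from a Poisson process; their sequel \cite{BFH2} concerns
subcritical fluctuations. Here we prove the main theorem of \cite{DT} by
working with the actual front throughout.

We write $[b]_\pm:=\max(\pm b,0)$, and $\Rightarrow$ for convergence in law.
For a non-decreasing, right-continuous $f:[0,\infty)\to[0,\infty]$, the
\textbf{inverse} of $f$ is $t\mapsto\inf\{\xi:f(\xi)>t\}$, and its
\textbf{complete graph} is
\[
 \CG(f):=\{(t,\xi)\in[0,\infty)^2: f(t^-)\le\xi\le f(t)\},\qquad f(0^-):=0 .
\]
The $M_1[0,t_0]$ distance between two such functions is the infimum of the
uniform distance between continuous, non-decreasing parametrizations of the
parts $\{t\le t_0\}$ of their complete graphs; see \cite[Chapter~12]{Whitt}.
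The convention $f(0^-)=0$ is that of \cite{DT}, and has no effect when
$f(0)=0$. In the limit theorems below, the rescaled processes are finite on any
given compact interval with probability tending to one.

\begin{theorem}\label{thm:iid}
Let the $\eta(x)$ be i.i.d.\ with mean $1$ and variance
$\sigma^2\in(0,\infty)$. Let $\cR_*$ be the inverse of
$\xi\mapsto2\sigma\int_0^\xi[B(\zeta)]_+\,d\zeta$, where $B$ is a standard
Brownian motion. Then, for each $t_0\in(0,\infty)$, we have
$s^{-2/3}R(s\,\cdot)\Rightarrow\cR_*$ in $M_1[0,t_0]$ as $s\to\infty$.
\end{theorem}

The general result allows the initial condition $\eta=\eta_L$ to depend on a
large parameter $L$, which is $\varepsilon^{-1}$ in \cite{DT}. The relevant
quantity is the particle deficit
\[
 F_L(\xi):=\sum_{1\le y\le\xi}(1-\eta_L(y)),
\]
where an empty sum is zero.

\begin{definition}\label{def:ic}
A family $(\eta_L)_{L\ge1}$ of possibly random initial conditions has
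\textbf{shape exponent} $\gamma$ and \textbf{limiting fluctuation} $\cF$, a
continuous process on $[0,\infty)$, if
\begin{enumerate}[label=(\alph*)]
\item $\sup_{L,x}\Ex\,\eta_L(x)<\infty$;
\item $L^{-\gamma}F_L(L\,\cdot)\Rightarrow\cF$ as $L\to\infty$, for the
topology of locally uniform convergence.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $(\eta_L)$ be as in Definition~\ref{def:ic} with $\gamma\in(\frac13,1)$,
and put $\cT(\xi):=2\int_0^\xi[\cF(\zeta)]_+\,d\zeta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $L\to\infty$, $\ L^{-1-\gamma}\,T(L\,\cdot)\Rightarrow\cT$ for the
topology of locally uniform convergence.
\item Suppose that $\cT(\infty)=\infty$ almost surely, and let $\cR$ be the
inverse of $\cT$. Then
\[
 L^{-1}R(L^{1+\gamma}\,\cdot)\Rightarrow\cR\quad\text{in }M_1[0,t_0],
\]
for each $t_0>0$ at which $\cR$ is almost surely continuous.
\end{enumerate}
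\end{theorem}

\begin{remark}
Parts (i) and (ii) are Theorems~1.8* and~1.8 of \cite{DT} (we use the numbering
of the arXiv version). In place of (a), that paper assumes
\begin{equation}\label{eq:DTtail}
 \Pr\big(|F_L(x)-F_L(y)|\ge u|x-y|^\gamma\big)\le C_*e^{-u^{a_*}},
 \qquad u>0,\ x\ne y,
\end{equation}
with constants $C_*,a_*>0$ independent of $L$. Taking $y=x-1$ shows that
\eqref{eq:DTtail} implies (a). The continuity requirement at $t_0$ is not
stated in \cite{DT}. It excludes at most countably many $t_0$, and without it
the assertion is false; see Example~\ref{ex:end}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:iid}, proved in \cite{DT} under an exponential moment
assumption, follows from Theorem~\ref{thm:main}. Donsker's theorem gives (b)
with $\gamma=\frac12$ and $\cF=\sigma B$. Since $\cT(1)>0$ almost surely and
$\cT(\xi)$ has the law of $\xi^{3/2}\cT(1)$, we have $\cT(\infty)=\infty$. The
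set of $t>0$ at which $\cR_*$ jumps with positive probability is countable and,
by Brownian scaling, invariant under dilations. It is therefore empty.
\end{remark}

\begin{example}\label{ex:end}
We modify \cite[Example~1.11]{DT}. For $c\in[\frac12,2]$ and large $L$, define
$\eta_L\ge0$ by $F_L(x)=\lfloor cL^\gamma\sin(x/L)\rfloor$. Then
\eqref{eq:DTtail} holds uniformly in $c$, and $\cT=4c$ on $[\pi,2\pi]$. By
part (i), with probability tending to one, $L^{-1}R(4L^{1+\gamma})$ is at most
$\pi$ if $c>1$, and exceeds $2\pi$ if $c<1$. The same is true if $c=c_L$ tends
to $1$ slowly enough from above or from below, respectively. These two families
both have $\cF=\sin$. Convergence in $M_1[0,4]$ entails convergence of the
values at $t=4$, so they cannot have a common limit in $M_1[0,4]$, whatever
value is assigned to $\cR(4)$.
\end{example}

\subsection{A center of mass heuristic for Theorem~\ref{thm:main}}

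Suppose that the front is at $x$ at time $t$, and write $F=F_L$. Initially there
are $y-F(y)$ particles in $(-\infty,y]$, for $y\ge0$. We follow this count in
two systems.

If the walks run without absorption, the count hardly changes, except near the
origin, where particles spread into the empty half-line. Summed over $y$, the
increase is about $t/2$.

With absorption, the count at a site $y\le x$ has to be at least $y$, or the
front would not have reached $y$. We shall see that it rises no more than it
must, from $y-F(y)$ to about $\max(y,y-F(y))$. Far ahead of the front it hardly
changes. Summed over $y$, the increase is about $\sum_{y\le x}[F(y)]_+$.

In either system, the summed increase is the total leftward displacement of the
particles. Stopping symmetric walks creates no drift, so the two sums nearly
agree. Hence $t\approx2\sum_{y\le x}[F(y)]_+$.

Several ingredients have precedents. The passage to hitting times, the coupling
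with unabsorbed walks, and the concentration estimate that accounts for the
threshold $\frac13$ come from \cite{DT}; we prove the versions we need.
Letting a walk continue after its particle has stopped is familiar from
internal DLA \cite{LBG}. For the supercooled Stefan problem, conservation of
the first moment has been used to force blow-up \cite{HLS} and to identify the
final frozen set \cite{CKM}. The contribution of this note is to combine it with
the pathwise bounds of Proposition~\ref{prop:profile}, which makes it
unnecessary to relate the boundary layer to the speed of the front.

\section{Overview of the Proof}\label{sec:overview}

From now on we drop the subscript $L$, and $x,y,z$ denote integers. We prove the
following estimate, in which $T$ and $F$ belong to the same realization.

\begin{theorem}\label{thm:hit}
Under the assumptions of Theorem~\ref{thm:main}, for each $K\ge1$,
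\[
 L^{-1-\gamma}\max_{0\le x\le KL}\Big|T(x)-2\sum_{y=1}^x[F(y)]_+\Big|
 \longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{thm:hit} implies Theorem~\ref{thm:main}]
We have $T(\xi)=T(\lfloor\xi\rfloor)$, and $\sum_{1\le y\le\xi}[F(y)]_+$ differs
from $\int_0^\xi[F(\zeta)]_+d\zeta$ by at most $|F(\xi)|$. So (i) follows from
Definition~\ref{def:ic}(b) and the continuous mapping theorem.

For (ii) it suffices, by the same theorem, to consider deterministic
non-decreasing $T_n$ converging locally uniformly to a continuous, unbounded
$\cT$ with $\cT(0)=0$, and to show that the inverses $R_n$ converge to $\cR$ in
$M_1[0,t_0]$ when $\cR$ is continuous at $t_0$. Let $g_n(u)$ and $g(u)$ be the
points where $\CG(R_n)$ and $\CG(\cR)$ meet the line $t+\xi=u$. These are
non-decreasing Lipschitz parametrizations. The two curves are the mirror images
of $\CG(T_n)$ and $\CG(\cT)$, so each coordinate of $g_n(u)-g(u)$ is bounded in
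absolute value by $\sup_{[0,u]}|T_n-\cT|$. If $\xi<\cR(t_0)<\xi'$, continuity at
$t_0$ gives $\cT(\xi)<t_0<\cT(\xi')$, whence $\xi\le R_n(t_0)\le\xi'$ for large
$n$. Thus $R_n(t_0)\to\cR(t_0)$. The parametrizations
$s\mapsto g_n(s(t_0+R_n(t_0)))$, $s\in[0,1]$, therefore converge uniformly to
$s\mapsto g(s(t_0+\cR(t_0)))$.
\end{proof}

Fix $K\ge1$. The assumption $\frac13<\gamma<1$ says exactly that we can choose
$\beta$ with
\[
 \tfrac{1+\gamma}2<\beta<\min(1,2\gamma).
\]
Set
\[
 t_*:=L^{1+\gamma}(\log L)^2,\qquad \ell:=\lceil L^\beta\rceil,\qquad
 m:=\lfloor(K+1)L\rfloor .
\]
Throughout, $L$ is large, and constants in $O(\cdot)$ depend only on $K$. Let
$W$ be a rate one simple random walk from $0$. The submartingales
$\exp(\pm W(t)/\sqrt{t_*})$ have mean at most $e$ at time $t_*$, so Doob's
inequality gives
\begin{equation}\label{eq:tail}
 \Pr\Big(\sup_{t\le t_*}|W(t)|\ge u\Big)\le6e^{-u/\sqrt{t_*}},\qquad u>0 .
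\end{equation}

We first reduce to a finite, deterministic initial condition. By
\eqref{eq:tail} and Definition~\ref{def:ic}(a), the expected number of walks
that start beyond $m$ and visit $(-\infty,KL+1]$ by time $t_*$ tends to zero.
If there is no such walk, then removing all particles that start beyond $m$ does
not change $T(x)\wedge t_*$ for any $x\le KL$. Indeed, as long as $R\le KL$,
the time of the next jump, and whether it ends at a given site $x\le KL$, depend
only on the particles in $(-\infty,KL+1]$. We remove those particles. This is
harmless because we shall show that $T(x)<t_*$ in the reduced system.

Next, $\cF$ is continuous and $\ell=o(L)$. By Definition~\ref{def:ic}(b), there
is thus a deterministic $\Delta=\Delta_L$ with
$L^\gamma/\log L\le\Delta=o(L^\gamma)$ such that, with probability tending to
one,
\begin{equation}\label{eq:good}
 |F(y)|\le L^\gamma\log L,\qquad |F(y)-F(z)|\le\Delta,\qquad
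 \text{for all }y,z\le m\text{ with }|y-z|\le\ell .
\end{equation}
We condition on an initial configuration satisfying \eqref{eq:good}. All
estimates below are uniform over such configurations. There are now
$n=m-F(m)=O(L)$ particles, so the front cannot explode.

Let $X_i(t)$ be the position of particle $i$, whether active or absorbed. Its
walk $Z_i$ keeps running after absorption. We compare the two counts
\[
 D(t,y):=\#\{i:X_i(t)\le y\},\qquad N(t,y):=\#\{i:Z_i(t)\le y\},
\]
which start from $N(0,y)=[y]_+-F(y)$. Since
$Z_i-X_i=\sum_y(\ind_{\{X_i\le y\}}-\ind_{\{Z_i\le y\}})$, they satisfy
\begin{equation}\label{eq:identity}
 \sum_{i=1}^n\big(Z_i(t)-X_i(t)\big)=\sum_{y\in\Z}\big(D(t,y)-N(t,y)\big).
\end{equation}

To describe the spreading of the walks at the origin, let
$\widehat W:=(W\wedge\ell)\vee(-\ell)$ and
\begin{equation}\label{eq:V}
 V(t,y):=\Ex[y+\widehat W(t)]_+-[y]_+=\Ex\big[\widehat W(t)-|y|\big]_+ ,
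\end{equation}
where the equality holds by symmetry. The function $V$ is non-negative,
continuous in $t$, non-increasing in $|y|$, and zero for $|y|\ge\ell$. For an
integer $w$ we have $\sum_y[w-|y|]_+=([w]_+)^2$. Hence, uniformly in
$t\le t_*$,
\begin{equation}\label{eq:Vsum}
 \sum_{|y|<\ell}V(t,y)=\tfrac12\Ex\,\widehat W(t)^2=\tfrac t2+o(1).
\end{equation}
The last step uses $\Ex\,W(t)^2=t$, the bound \eqref{eq:tail}, and the fact that
$\ell/\sqrt{t_*}$ exceeds a positive power of $L$.

The first of our two propositions contains the remaining probabilistic
estimates.

\begin{proposition}\label{prop:noise}
There is an event $\cE$, of probability tending to one, on which the following
hold for all $s,t\in[0,t_*]$, all $i$, and all $y\le KL+\ell$:
\begin{align}
 |Z_i(t)-Z_i(s)|&\le\ell,\label{eq:E1}\\
 \big|N(t,y)-[y]_++F(y)-V(t,y)\big|&\le4\Delta,\label{eq:E2}\\
 \Big|\sum_{i=1}^n\big(Z_i(t)-X_i(t)\big)\Big|&\le L\Delta.\label{eq:E3}
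\end{align}
\end{proposition}

The second is a deterministic consequence of the jump rule. It describes $D$
ahead of the front and behind it.

\begin{proposition}\label{prop:profile}
On $\cE$, the following hold for all $t\in(0,t_*]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y\ge R(t)+\ell$, then $D(t,y)=N(t,y)$. If $R(t)\le y\le KL+\ell$, then
\begin{equation}\label{eq:ahead}
 -F(y)-4\Delta\le D(t,y)-y\le[F(y)]_-+9\Delta .
\end{equation}
\item If $1\le y\le R(t)\wedge KL$, then
$\big|D(t^-,y)-y-[F(y)]_-\big|\le9\Delta$.
\end{enumerate}
\end{proposition}

\subsection*{Outline of the rest of this article}
Sections~\ref{sec:noise} and~\ref{sec:profile} prove the two propositions.
Section~\ref{sec:final} inserts them into \eqref{eq:identity} to obtain
Theorem~\ref{thm:hit}.

\section{The Noise Terms: Proof of Proposition~\ref{prop:noise}}
\label{sec:noise}

The bound \eqref{eq:E1} follows from \eqref{eq:tail} with $u=\ell/2$ and a union
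bound over the $n$ walks.

For \eqref{eq:E2}, fix integers $q\in[0,t_*]$ and $y$ with $|y|\le m-\ell$.
Define $\widehat N(q,y)$ like $N(q,y)$, but with each displacement
$Z_i(q)-Z_i(0)$ truncated to $[-\ell,\ell]$. The two counts agree when
\eqref{eq:E1} holds. By \eqref{eq:V} and the symmetry of $\widehat W$,
\[
 \Ex\,\widehat N(q,y)=\Ex\,N\big(0,y-\widehat W(q)\big)
 =[y]_++V(q,y)-\Ex\,F\big(y-\widehat W(q)\big),
\]
and by \eqref{eq:good} the last expectation is within $\Delta$ of $F(y)$.
Moreover, $\widehat N(q,y)$ is a sum of independent indicators. The only random
ones belong to particles starting in $(y-\ell,y+\ell]$, and there are at most
$2\ell+2\Delta\le4\ell$ of these. Hoeffding's inequality \cite{Hoeffding} states
that a sum of $p$ independent $[0,1]$-valued variables deviates from its mean by
more than $u$ with probability at most $2e^{-2u^2/p}$. Thus
\[
 \Pr\big(|\widehat N(q,y)-\Ex\,\widehat N(q,y)|>\Delta\big)
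 \le2e^{-\Delta^2/(2\ell)} .
\]
Since $\beta<2\gamma$, the ratio $\Delta^2/\ell$ exceeds a positive power of
$L$. A union bound shows that, with probability tending to one, the left side of
\eqref{eq:E2} is at most $2\Delta$ at all these pairs $(q,y)$.

To reach the other times, let $j:=\lceil\log L\rceil$. A walk makes $j$ or more
jumps in $[q,q+1]$ with probability at most $1/j!$, which decays faster than any
power of $L$. We may therefore assume that this occurs for no walk and no
$q\le t_*$. For $t\le t_*$ and $q=\lfloor t\rfloor$ we then have
\[
 N(q,y-j)\le N(t,y)\le N(q,y+j).
\]
Passing from $(t,y)$ to $(q,y\pm j)$ changes $F(y)$ by at most $\Delta$, and
changes $[y]_++V(t,y)=\Ex[y+\widehat W(t)]_+$ by at most $j+1\le\Delta$. This
proves \eqref{eq:E2} for $|y|\le m-2\ell$, a range which contains
$[-\ell,KL+\ell]$. For $y\le-\ell$, every term on the left of \eqref{eq:E2}
vanishes, by \eqref{eq:E1}.

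For \eqref{eq:E3}, let $\sigma_i$ be the absorption time of particle $i$. It is
a stopping time for the joint filtration of the walks. The positions $X_i(t)$
and $Z_i(t\wedge\sigma_i)$ differ by at most one, on account of a suppressed
step. So the sum in \eqref{eq:E3} is within $n\le L\Delta/2$ of
\[
 M(t):=\sum_{i=1}^n\big(Z_i(t)-Z_i(t\wedge\sigma_i)\big)
 =\sum_{i=1}^n\int_0^t\ind_{\{s>\sigma_i\}}\,dZ_i(s).
\]
The $Z_i$ are orthogonal martingales with $\langle Z_i\rangle_t=t$. Hence $M$ is
a martingale with $\Ex\,M(t_*)^2\le nt_*$, and Doob's inequality gives
\[
 \Pr\Big(\sup_{t\le t_*}|M(t)|>\tfrac12L\Delta\Big)
 \le\frac{4nt_*}{(L\Delta)^2}=O\big(L^{-\gamma}(\log L)^4\big).
\]
This tends to zero, and the proof is complete.\qed

\section{The Particle Profile: Proof of Proposition~\ref{prop:profile}}
\label{sec:profile}

\noindent\textbf{Part (a).}
Put $r:=R(t)$ and let $y\ge r$. Active particles have $X_i=Z_i$, and absorbed
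ones have $X_i\le r$. Therefore
\[
 D(t,y)-N(t,y)=\#\{i:\text{particle $i$ is absorbed by time $t$, and }
 Z_i(t)>y\}.
\]
This quantity is non-negative and non-increasing in $y$. It equals $r-N(t,r)$
at $y=r$, by \eqref{eq:flux}. It vanishes for $y\ge r+\ell$, by \eqref{eq:E1},
which is the first assertion.

Now let $r\le y\le KL+\ell$. The lower bound in \eqref{eq:ahead} follows from
$D\ge N$, \eqref{eq:E2} and $V\ge0$. For the upper bound there are two cases. If
$y\ge r+\ell$, then $D(t,y)=N(t,y)$ and $V(t,y)=0$, so that
$D(t,y)-y\le-F(y)+4\Delta$. If $y<r+\ell$, then by \eqref{eq:E2} at $y$ and at
$r$,
\begin{align*}
 D(t,y)-y&\le\big(N(t,y)-y\big)-\big(N(t,r)-r\big)\\
 &\le\big(F(r)-F(y)\big)+\big(V(t,y)-V(t,r)\big)+8\Delta\le9\Delta .
\end{align*}
The last step uses \eqref{eq:good} and the monotonicity of $V$.

\medskip
\noindent\textbf{Part (b).}
Let $s\le t$ be the time of the jump with $R(s^-)<y\le R(s)$. Consider the
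number of active particles in $(R(s^-),R(s^-)+j]$ just before this jump, minus
$j$. It is non-negative at $j=1$, and it drops by at most one when $j$ increases
by one. By \eqref{eq:rule} it first vanishes at $j=R(s)-R(s^-)$, so it is
non-negative up to that point. Together with \eqref{eq:flux}, this gives
$D(s^-,y)\ge y$. Also, \eqref{eq:ahead} applies at times just before $s$.
Combining these facts,
\[
 [F(y)]_--4\Delta\le\max\big(0,-F(y)-4\Delta\big)\le D(s^-,y)-y
 \le[F(y)]_-+9\Delta .
\]
No particle moves at time $s$. From then on, all particles in $(-\infty,y]$ are
absorbed, and no other particle can enter this set. Hence $D(t^-,y)=D(s^-,y)$.
\qed

\section{Proof of Theorem~\ref{thm:hit}}\label{sec:final}

We work on $\cE$. Fix $x\in[0,KL]$, and put
\[
 t:=T(x)\wedge t_*,\qquad z:=R(t)\wedge x .
\]
Then $t>0$ and $R(t^-)\le z\le R(t)$. We evaluate \eqref{eq:identity} at time
$t^-$. Propositions~\ref{prop:noise} and~\ref{prop:profile}(a) apply there, by
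taking left limits.

The left side of \eqref{eq:identity} is $O(L\Delta)$, by \eqref{eq:E3}. On the
right side, the terms with $y\le-\ell$ vanish by \eqref{eq:E1}, and those with
$y\ge z+\ell$ vanish by Proposition~\ref{prop:profile}(a). In the remaining
$O(L)$ terms we replace $N$ using \eqref{eq:E2}, and then sum $V$ using
\eqref{eq:Vsum}. Since $D$ and $F$ vanish for $y\le0$, the result is
\begin{equation}\label{eq:balance}
 \frac t2=\sum_{0<y<z+\ell}\big(D(t^-,y)-y+F(y)\big)+O(L\Delta).
\end{equation}
For $y\le z$, Proposition~\ref{prop:profile}(b) shows that the summand is
$[F(y)]_-+F(y)+O(\Delta)=[F(y)]_++O(\Delta)$. For $z<y<z+\ell$, it is
$O(L^\gamma\log L)$ by \eqref{eq:ahead} and \eqref{eq:good}. Since $\beta<1$,
the latter terms contribute $O(\ell L^\gamma\log L)=O(L\Delta)$ in total. Thus
\eqref{eq:balance} becomes
\begin{equation}\label{eq:final}
 t=2\sum_{y=1}^z[F(y)]_++O(L\Delta).
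\end{equation}
By \eqref{eq:good}, the right side is $O(L^{1+\gamma}\log L)$, which is less
than $t_*$ for large $L$. Hence $t=T(x)<t_*$, and so $R(t)>x$ and $z=x$. The
error in \eqref{eq:final} is uniform in $x\le KL$, and
$L\Delta=o(L^{1+\gamma})$. This proves Theorem~\ref{thm:hit}, and with it
Theorems~\ref{thm:main} and~\ref{thm:iid}.\qed

\end{document}
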